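\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HP}{{\mathbb{HP}}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\T}{{\sf T}}
\newcommand{\gen}{{\mathfrak{genus}}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\Sq}{{\rm Sq}}

\title[Sharp bounds for bundles of real projective spaces]{Sharp bounds for the parametrized topological complexity of bundles of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary 55M30; Secondary 55R25, 55S40}

\begin{abstract}
Farber, Paul and Vandembroucq proved that the projectivisation of a vector bundle of rank $d+1$ over a closed $n$-manifold has parametrized topological complexity at most $n+2d-1$. We allow the base to be any $n$-dimensional CW complex and look for the best possible bound. Let $N$ be the least power of $2$ exceeding $n+d$. We show that for $n+2d\le N+3$ the best bound is exactly $\min\{n+2d,N\}-1$; this covers all $n$ when $d\le 4$. In all other cases we prove the bound $n+2d-4$. It is attained for infinitely many pairs $(n,d)$, and for $n\ge d$ it is within $4$ of the best bound. We also extend the inequality $\TC\le n+2d-1$ to all bundles whose fibre is a closed $d$-manifold with fundamental group of order two.
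\end{abstract}
\maketitle

\section{Introduction}

Topological complexity \cite{F} measures how discontinuous a motion planning algorithm must be. Its parametrized version $\TC[p:E\to B]$, due to Cohen, Farber and Weinberger \cite{CFW}, concerns algorithms which work for a whole family of configuration spaces, the fibres of $p$. Sphere bundles were studied in \cite{FW}. For projective bundles, Crabb \cite{Cr} related the problem to the nilpotence of a stable cohomotopy Euler class.

Let $p:E\to B$ be the projectivisation of a real vector bundle $\xi$ of rank $d+1\ge 2$, and let $n=\dim B$. Farber, Paul and Vandembroucq \cite[\S 5]{FPV} proved that
\begin{equation}\label{eq:fpv}
\TC[p:E\to B]\le n+2d-1
\end{equation}
when $B$ is a closed manifold, and gave examples of equality. In this paper we study the best possible bound $\T(n,d)$, that is, the maximum of $\TC[p:E\to B]$ over all such bundles over all CW complexes of dimension at most $n$. It is governed by the least power of two, $N$, which exceeds $n+d$.

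In \S\ref{sec:3} we pass from $E$ to the bundle of $2$-planes in $\xi$. This gives a short proof of (\ref{eq:fpv}) for every CW complex $B$. For a closed manifold $B$, it shows that equality holds if and only if one explicit Stiefel--Whitney number is nonzero.

The main result, Theorem \ref{thm:upper} in \S\ref{sec:4}, states that
\begin{equation}\label{eq:main}
\T(n,d)\le
\begin{cases}
n+2d-1 & \text{if } n+2d\le N,\\
N-1 & \text{if } N\le n+2d\le N+3,\\
n+2d-4 & \text{if } n+2d\ge N+4.
\end{cases}
\end{equation}
The last line improves to $n+2d-5$ when $4$ divides $d$. The proof rests on a computation in connective real $K$-theory, which is given in Appendix \ref{app}.

In \S\ref{sec:5} we show that the first two lines of (\ref{eq:main}) are equalities, realised over closed manifolds. Thus (\ref{eq:fpv}) is the best bound precisely when $n+2d\le N$. For $d\le4$ this determines $\T(n,d)$ for all $n$, and for larger $d$ it leaves at most $d-4$ values of $n$ for each $N$. For these remaining values we use secondary obstructions. If $d\le N/2$, which is automatic for $n\ge d$, we obtain
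$$n+2d-8\le \T(n,d)\le n+2d-4,$$
with equality on the right when $n\equiv 0$ and $d\equiv 1$ modulo $8$.

We do not determine $\T(n,d)$ for all pairs. A complete answer would include the open immersion problem for real projective spaces, since $\T(0,d)=\TC(\RP^d)$ is the immersion dimension of $\RP^d$ for $d\ne1,3,7$, see \cite{FTY}. We claim nothing new for $n=0$. The difference $2d-\T(0,d)$ is unbounded \cite[Corollary 8.5]{FTY}, so the condition $d\le N/2$ cannot be dropped from the lower bound above.

In \S\ref{sec:6} we prove (\ref{eq:fpv}) for all bundles whose fibre is a closed manifold with fundamental group $\Z_2$. This is a parametrized form of a theorem of Costa and Farber \cite{CF}. Examples are collected in \S\ref{sec:7}. For instance, there is a bundle with fibre $\RP^{17}$ over $\HP^5\times\HP^5$ with
$$\TC[p:E\to B]=70,$$
for which the upper and lower bounds of \cite{FPV} are $73$ and at most $63$.

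\section{Parametrized topological complexity}\label{sec:2}

We recall the definitions and the known results that we need. Cohomology has $\Z_2$ coefficients unless stated otherwise, manifolds are smooth, and $\epsilon^k$ is the trivial bundle of rank $k$.

For a fibration $p:E\to B$, let $E^2_B=E\times_BE$, and let $E^I_B$ be the space of paths in $E$ which are contained in one fibre. Taking endpoints gives a fibration $\Pi:E^I_B\to E^2_B$.

\begin{definition}[\cite{CFW}]
The number $\TC[p:E\to B]$ is the least $k$ such that $E^2_B$ can be covered by $k+1$ open sets, over each of which $\Pi$ has a continuous section.
\end{definition}

This number does not increase when $p$ is pulled back along a map $B'\to B$. For a bundle of finite complexes with connected fibre $X$ it is at most $\dim B+2\dim X$.

The {\it genus} $\gen(\lambda)$ of a real line bundle $\lambda$ over a finite simplicial complex $X$ is the least $k$ such that $\lambda$ is trivial over each of $k+1$ open sets covering $X$. Equivalently, it is the least $k$ such that the Whitney sum $(k+1)\lambda$ has a nowhere zero section. If $w_1(\lambda)^k\ne0$ then $\gen(\lambda)\ge k$. The open stars of the barycentres of the simplices of one fixed dimension, taken in the barycentric subdivision, are disjoint and contractible. Hence $\gen(\lambda)\le\dim X$, and for each skeleton $X^{(t)}$,
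\begin{equation}\label{eq:skeleton}
\gen(\lambda)\le \gen(\lambda|X^{(t)})+\max\{0,\dim X-t\}.
\end{equation}

\begin{prop}[{\cite[Appendix B]{FPV}, extending \cite{Ber}}]\label{prop:ber}
Let $\lambda$ be a nontrivial line bundle over a closed connected manifold of dimension $m\ge2$. Then $\gen(\lambda)=m$ if and only if $w_1(\lambda)^m\ne0$.
\end{prop}

We write $X^V$ for the Thom spectrum of a virtual vector bundle $V$. The {\it stable Euler class} $\ee(V)\in\pi^0(X^{-V})$ of a vector bundle $V$ is the stable map $X^{-V}\to X_+\to S^0$ given by the zero section.

\begin{prop}[{see \cite[\S1]{Cr}}]\label{prop:euler}
Let $V$ have rank $k$ over a finite complex $X$. If $V$ has a nowhere zero section then $\ee(V)=0$. The converse holds if $\dim X<2k-2$.
\end{prop}

\section{Projective bundles and Grassmann bundles}\label{sec:3}

\subsection{}\label{sec:31} In \S\S\ref{sec:3}--\ref{sec:5}, $\xi$ is a Euclidean vector bundle of rank $d+1\ge2$ over a CW complex $B$ of dimension at most $n$, and $p:E\to B$ is its projectivisation. We put
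$$Y=E^2_B,\qquad M=n+2d,\qquad N=\text{the least power of $2$ with } N>n+d,\qquad h=N/2.$$

The bundle $\xi$ is induced from the Grassmannian $G_{d+1}(\R^{n+d+1})$, and hence from the $n$-skeleton of a semialgebraic triangulation of it. In proving upper bounds we may replace $B$ by this skeleton. We therefore assume that $B$ is a finite simplicial complex, that the associated total spaces are compact polyhedra, and that
\begin{equation}\label{eq:embed}
\xi\subset B\times\R^N.
\end{equation}

Let $\eta_L,\eta_R$ be the Hopf line bundles of the two factors of $Y$, and let $\alpha=\eta_L\otimes\eta_R$. We write
$$x=w_1(\eta_L),\qquad y=w_1(\eta_R),\qquad z=w_1(\alpha)=x+y.$$
The classes $x,y$ are the enhancements of \cite{FPV}. They generate $H^*(Y)$ as an algebra over $H^*(B)$. Integration along the fibres of $\pi:Y\to B$ is given by the standard formula
\begin{equation}\label{eq:push}
\pi_*(x^iy^k)=\bar w_{i-d}\,\bar w_{k-d},
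\end{equation}
where $\bar w_i$ are the dual Stiefel--Whitney classes of $\xi$, and $\bar w_i=0$ for $i<0$.

\subsection{} Let $G\to B$ be the bundle of $2$-dimensional subspaces in the fibres of $\xi$. Let $\gamma$ be the tautological plane bundle over $G$ and let $\delta=\Lambda^2\gamma$. Note that $\dim G\le M-2$.

The next lemma uses the rotation construction of \cite{FTY} and \cite[\S3]{FPV}. Its upper bound is a variant of the one in \cite[\S3]{Cr}, with the space of orthogonal pairs of lines replaced by its quotient $G$, which has one dimension less.

\begin{lemma}\label{lm:sandwich}
One has $\gen(\alpha)\le\TC[p:E\to B]\le\gen(\delta)+1$.
\end{lemma}
\begin{proof}
A path of lines from $\ell$ to $\ell'$ in a fibre of $\xi$ determines, by lifting to the unit sphere, an isometry $\ell\to\ell'$. So a section of $\Pi$ over an open set trivialises $\alpha$ over that set. This proves the first inequality.

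Over the open set of non-orthogonal pairs $(\ell,\ell')$, the shortest geodesic gives a section of $\Pi$. This set contains the diagonal. Off the diagonal there is a continuous map $(\ell,\ell')\mapsto\ell+\ell'\in G$. Suppose that $\delta$ is trivial over an open set $W\subset G$, so that the planes in $W$ are continuously oriented. If $\ell+\ell'\in W$, rotate $\ell$ in this plane, in the positive direction, through the unique angle in $(0,\pi)$ which takes it to $\ell'$. This is a section of $\Pi$ over the preimage of $W$.
\end{proof}

\begin{corollary}\label{cor:general}
Inequality (\ref{eq:fpv}) holds over every CW complex of dimension at most $n$.
\end{corollary}

\subsection{} Put $\kappa(\xi)=\pi_*(xz^{M-1})\in H^n(B)$. By (\ref{eq:push}) we have $\kappa(\xi)=\sum_{i=0}^n\binom{M-1}{d+i-1}\bar w_i\bar w_{n-i}$. Combining the terms with indices $i$ and $n-i$ by Pascal's rule gives
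\begin{equation}\label{eq:kappa}
\kappa(\xi)=\sum_{0\le i<n/2}\binom{M}{d+i}\bar w_i\bar w_{n-i}+\binom{M-1}{M/2-1}\bar w_{n/2}^2,
\end{equation}
where the last term is omitted for odd $n$.

\begin{theorem}\label{thm:criterion}
If $\kappa(\xi)\ne0$ then $\TC[p:E\to B]=n+2d-1$. The converse holds if $B$ is a closed connected $n$-manifold and $d\ge2$.
\end{theorem}
\begin{proof}
If $\kappa(\xi)\ne0$ then $z^{M-1}\ne0$, and we apply Lemma \ref{lm:sandwich} and Corollary \ref{cor:general}.

Let $B$ be a closed connected manifold. The orthogonal pairs of lines form a hypersurface $Q\subset Y$. It is dual to $z$, being the transverse zero set of the section of $\alpha$ given by the scalar product. Moreover, $Q\to G$ is the projectivisation of $\gamma$. The class $z|Q$ is the pullback of $w_1(\delta)$, and $x$ is nonzero on each fibre circle. Therefore
$$\langle\kappa(\xi),[B]\rangle=\langle xz^{M-2},[Q]\rangle=\langle w_1(\delta)^{M-2},[G]\rangle.$$
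If this number is zero, Proposition \ref{prop:ber} gives $\gen(\delta)\le M-3$. Lemma \ref{lm:sandwich} then gives $\TC[p:E\to B]\le M-2$.
\end{proof}

\section{Sharp upper bound}\label{sec:4}

Corollary \ref{cor:general} and the following theorem together give (\ref{eq:main}).

\begin{theorem}\label{thm:upper}
Let $p:E\to B$ be the projectivisation of a vector bundle of rank $d+1\ge2$ over a CW complex of dimension at most $n$. Let $N$ be the least power of $2$ exceeding $n+d$. Then
$$\TC[p:E\to B]\le\max\{N-1,\ n+2d-4\}.$$
If $d$ is divisible by $4$, then $\TC[p:E\to B]\le\max\{N-1,\ n+2d-5\}$.
\end{theorem}

\begin{proof}
By (\ref{eq:embed}), $\gamma$ is a subbundle of $G\times\R^N$. Theorem \ref{thm:plane} of Appendix \ref{app} shows that $\delta$ has genus at most $N-2$ over $G^{(N+1)}$. By (\ref{eq:skeleton}),
\begin{equation}\label{eq:Gt}
\gen(\delta|G^{(t)})\le\max\{N-2,\ t-3\}\quad\text{for all } t.
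\end{equation}
Taking $t=M-2$ and applying Lemma \ref{lm:sandwich} proves the first statement.

For the second statement we may assume that $M\ge N+4$. Since $d>M-N$, we then have $d\ge8$. Put $k=M-5$. By Lemma \ref{lm:sandwich} it is enough to find a nowhere zero section of $k\delta$ over $G$. As $M-2<2k-2$, Proposition \ref{prop:euler} reduces this to showing that $\ee(k\delta)=0$.

The class $\ee(k\delta)$ vanishes on the double cover which trivialises $\delta$. Pulling back to this cover and transferring is multiplication by an element of $\pi^0(G_+)$ which differs from $2$ by a nilpotent. So $\ee(k\delta)$ is annihilated by a power of $2$. We show that it is also annihilated by $3$.

By (\ref{eq:Gt}), the bundle $k\delta$ has a nowhere zero section over $G^{(M-3)}$. Hence $\ee(k\delta)$ is a sum of classes of the form
\begin{equation}\label{eq:cell}
G^{-k\delta}\to S^3\xrightarrow{\ \theta\ }S^0,\qquad \theta\in\pi_3^s=\Z/24,
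\end{equation}
where the first map collapses onto a cell given by an $(M-2)$-simplex of $G$. We may shrink this simplex to a small product of discs in a local trivialisation $D^n\times G_0$, where $G_0=G_2(\R^{d+1})$ and $D^n$ lies in an open $n$-simplex of $B$. Thus (\ref{eq:cell}) is induced from the corresponding class on $\Sigma^nG_0^{-k\delta}$. By Atiyah duality \cite{At}, the latter is the image of $\theta$ under the inclusion of the bottom cell $S^0\to G_0^{V}$. Here $V$ is $k\delta-TG_0$, normalised to have virtual rank $0$.

Restrict $V$ to $\CP^2\subset G_2(\R^6)\subset G_0$, and let $c$ generate $H^2(\CP^2)$. There $\delta$ is trivial, $w(\gamma)=1+c$ and $w(\gamma\otimes\gamma)=1$. Since $TG_0=(d+1)\gamma-\gamma\otimes\gamma$ and $4$ divides $d$, we get
$$w(V)=(1+c)^{-d-1}=1+c+c^2.$$
So in $(\CP^2)^V=S^0\cup e^2\cup e^4$ both $\Sq^2$ and $\Sq^4$ are nonzero on the bottom class. The $2$-cell is therefore attached by the Hopf map, and $\pi_3(S^0\cup e^2)=\Z/12$ is a quotient of $\pi_3^s$. Since $\Sq^4\neq0$, the $4$-cell is attached by an odd multiple of the generator of this group. Hence $3\theta$ maps to zero in $(\CP^2)^V$, and so in $G_0^V$. This gives $3\,\ee(k\delta)=0$ and completes the proof.
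\end{proof}

\section{Lower bounds}\label{sec:5}

In this section we construct bundles which attain, or nearly attain, the bounds of \S\ref{sec:4}.

\begin{theorem}\label{thm:lower}
Let $n\ge0$, $d\ge1$, and let $N$ be the least power of $2$ exceeding $n+d$.
\begin{enumerate}
\item[(a)] One has $\T(n,d)\ge\min\{n+2d,N\}-1$. Equality holds if $n+2d\le N+3$, and also if $n+2d=N+4$ and $4$ divides $d$.
\item[(b)] If $d\le N/2$ then $\T(n,d)\ge n+2d-8$. If moreover $n+d$ is even then $\T(n,d)\ge n+2d-7$.
\item[(c)] If $d\le N/2$, $n+2d\ge N+4$, and $n\equiv0$, $d\equiv1\pmod 8$, then $\T(n,d)=n+2d-4$.
\end{enumerate}
Each of these lower bounds is realised by a bundle over a closed $n$-manifold.
\end{theorem}

The upper bounds needed for the equalities were proved above. Multiplying the base by a circle does not decrease $\TC$, so we may use bases of dimension less than $n$. We shall work with the polynomials
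$$\sigma_i=\frac{t_1^{i+1}+t_2^{i+1}}{t_1+t_2}\in\Z_2[t_1,t_2].$$

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Suppose first that $M\le N$. Let $\xi$ be the sum of $\epsilon^{d-1}$ and the two Hopf line bundles over $\RP^a\times\RP^b$, where $a+b=n$. Then $\bar w_i=\sigma_i$, where $t_1,t_2$ are the generators of the two factors. The products $\sigma_i\sigma_{n-i}$ with $0\le i\le n/2$ are linearly independent polynomials, because
$$(t_1+t_2)^2\sigma_i\sigma_{n-i}=t_1^{n+2}+t_2^{n+2}+t_1^{i+1}t_2^{n-i+1}+t_1^{n-i+1}t_2^{i+1}.$$
At least one coefficient in (\ref{eq:kappa}) is odd. If $M=N$, the last one is odd. If $M<N$, take $i=n+d-h$. Then $0\le i<n/2$, and $\binom M{d+i}=\binom Mh$ is odd since $h\le M<2h$. So (\ref{eq:kappa}) is a nonzero polynomial of degree $n$. Choose $a,b$ so that it contains $t_1^at_2^b$. Then $\kappa(\xi)\ne0$ and Theorem \ref{thm:criterion} applies.

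Now suppose that $M>N$. If $d\le h$, the pair $(N-2d,d)$ has the same value of $N$, and the previous case gives a bundle with $\TC=N-1$. If $d>h$, take a trivial bundle. Then $z^{N-1}\ne0$, since it contains the monomial $x^hy^{h-1}$.
\end{proof}

\subsection{} By (\ref{eq:embed}) we have $z^N=x^N+y^N=0$, so powers of $z$ give no bound beyond $N-1$. We use instead the fact that $\binom{h}{h/2}$ is only once divisible by $2$. Secondary obstructions of this kind are classical in the immersion problem, see \cite{AG}, \cite{BB}. Lemma \ref{lm:milnor} is modelled on Davis's use of $BP\langle2\rangle$ in \cite{D}.

\begin{lemma}\label{lm:secondary}
Let $N\ge8$ and $K=N+r$ with $r\ge0$. Let $U$ be the Thom class of $Y^{-K\alpha}$. If $\TC[p:E\to B]<K$, then there is a class $v\in H^{-1}(Y^{-K\alpha})$ with
$$\Sq^1v=x^hy^hz^rU,\qquad \Sq^2v=0,\qquad \Sq^4v=0.$$
\end{lemma}
\begin{proof}
Let $Z=\CP^{h-1}\times\CP^{h-1}$. Let $\Lambda$ be the tensor product of the two complex Hopf bundles, whose Chern classes we denote by $c,c'$. By (\ref{eq:embed}) there is a map $Y\to\RP^{N-1}\times\RP^{N-1}\to Z$. It pulls $h\Lambda$ back to $N\alpha$, and $c,c'$ back to $x^2,y^2$ modulo $2$. Hence $\ee(K\alpha)$ factors as
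$$Y^{-K\alpha}\xrightarrow{\ g\ }Z^{-h\Lambda}\xrightarrow{\ \ee(h\Lambda)\ }S^0,$$
where $g^*$ sends the Thom class $U'$ to $z^rU$.

In integral cohomology, $\ee(h\Lambda)$ sends the generator to $(c+c')^hU'$. Since $c^h=c'^h=0$, this is twice a class whose reduction modulo $2$ is $(cc')^{h/2}U'$. Let $F$ be the homotopy fibre of $\ee(h\Lambda)$. Its mod $2$ cohomology consists of $H^*(Z^{-h\Lambda})$, which lies in even degrees, and one further class $\iota$ of degree $-1$. By the preceding computation $\Sq^1\iota=(cc')^{h/2}U'$, and for degree reasons $\Sq^2\iota=\Sq^4\iota=0$.

If $\TC[p:E\to B]<K$, then $K\alpha$ has a nowhere zero section by Lemma \ref{lm:sandwich}, so $\ee(K\alpha)=0$. Thus $g$ lifts to $F$, and we let $v$ be the pullback of $\iota$.
\end{proof}

Recall the Milnor operations $Q_0=\Sq^1$, $Q_1=[\Sq^2,Q_0]$ and $Q_2=[\Sq^4,Q_1]$. They are derivations, and $Q_it=t^{2^{i+1}}$ for a class $t$ of degree one.

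\begin{lemma}\label{lm:milnor}
Suppose that $N\ge8$ and that $Q_0,Q_1,Q_2$ vanish on $H^*(B)$. If $(xy)^{h+2}z^{r+2}\ne0$ for some $r\ge0$, then $\TC[p:E\to B]\ge N+r$.
\end{lemma}
\begin{proof}
Consider the derivation
$$D=Q_2+(x^2+xy+y^2)^2Q_1+(xyz)^2Q_0.$$
For $t$ of degree one, $Dt=\big(t(t+x)(t+y)(t+z)\big)^2$. So $D$ annihilates $x$, $y$ and $H^*(B)$, and therefore all of $H^*(Y)$. Let $K=N+r$. Since $Q_iU=Kz^{2^{i+1}-1}U$, we also have
$$DU=Kz\big((z+x)(z+y)(z+z)\big)^2U=0.$$
Thus $D=0$ on $H^*(Y^{-K\alpha})$.

If the conclusion fails, take $v$ as in Lemma \ref{lm:secondary}. The total Steenrod square multiplies $x^hy^hz^rU$ by $(1+x^h)(1+y^h)(1+z^N)^{-1}$, and $h\ge4$. So $Q_1v=\Sq^2\Sq^1v=0$, and then $Q_2v=0$. It follows that $0=Dv=(xy)^{h+2}z^{r+2}U$, a contradiction.
\end{proof}

\subsection{}\label{sec:53} For $A\ge0$ and $\rho\ge1$ one has
\begin{equation}\label{eq:identity}
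\sum_{i=0}^\rho\binom\rho i\sigma_{A+1+i}\,\sigma_{A+\rho-i}=(t_1t_2)^{A+1}(t_1+t_2)^{\rho-1}.
\end{equation}
Indeed, multiply the left side by $(t_1+t_2)^2$. The pure powers of $t_1$ and $t_2$ occur $2^\rho$ times and cancel, and the mixed terms add up to $(t_1^{A+2}t_2^{A+1}+t_1^{A+1}t_2^{A+2})(t_1+t_2)^\rho$.

Let $\mathbb F$ be $\mathbb C$ or $\mathbb H$, of real dimension $f$. Put
$$B_{\mathbb F}=\mathbb{FP}^{A+\rho}\times\mathbb{FP}^{A+1},\qquad \xi=H_1\oplus H_2\oplus\epsilon^{d+1-2f},$$
where $H_1,H_2$ are the Hopf bundles and $t_i=w_f(H_i)$. Then $\bar w_{fi}=\sigma_i$, and the other dual classes vanish. The right side of (\ref{eq:identity}) is the top class of $B_{\mathbb F}$. So by (\ref{eq:push}),
\begin{equation}\label{eq:nonzero}
\pi_*\big(x^{d+f(A+1)}\,y^{d+fA}\,z^{f\rho}\big)\ne0.
\end{equation}
In the two proofs below we write $j=M-N$. Note that $j<d$ and $n=2h+j-2d$.

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
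Suppose that $n+d$ is even. By part (a) we may assume that $j\ge7$, so $h\ge d\ge8$. We apply Lemma \ref{lm:milnor} with $r=j-7$. It suffices to find a bundle, over a base on whose cohomology the $Q_i$ vanish, for which $\omega=x\,(xy)^{h+2}z^{j-5}$ is nonzero.

If $n$ and $d$ are even, then so is $j$. Take $B=B_{\mathbb C}$ with $A=(h+2-d)/2$ and $\rho=(j-6)/2$. This manifold has dimension $n$, and
$$\omega=x^{h+4}y^{h+2}z^{2\rho}+x^{h+3}y^{h+3}z^{2\rho}.$$
The first term has nonzero image under $\pi_*$ by (\ref{eq:nonzero}). The image of the second involves only classes $\bar w_i$ with $i$ odd, so it is zero.

If $n$ and $d$ are odd, take $B=B_{\mathbb C}\times S^1$ with $A=(h+1-d)/2$ and $\rho=(j-5)/2$. Again $\dim B=n$. Replace one trivial summand of $\xi$ by the M\"obius line bundle over $S^1$, with class $t$. Now $\bar w_{2i}=\sigma_i$, $\bar w_{2i+1}=t\sigma_i$, and $\omega=x^{d+2(A+1)}y^{d+2A+1}z^{2\rho}$. So $\pi_*\omega$ is $t$ times the class (\ref{eq:identity}), which is nonzero.

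Finally, let $n+d$ be odd. By part (a) we may assume that $j\ge1$. Then $n\ge1$ and $n-1+d\ge h$, so the pair $(n-1,d)$ has the same value of $N$. The even case for this pair gives the bound $M-8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(c)]
Here $h\ge d>j\ge4$, so $8$ divides $h$ and $j\equiv2\pmod8$. Hence $A=(h+1-d)/4$ is even and $\rho=(j-6)/4$ is odd and positive. Take $B=B_{\mathbb H}$, which has dimension $n$. Put $K=M-4$, so that $K\equiv6\pmod8$. Suppose that $\TC[p:E\to B]<K$, and let $v$ be given by Lemma \ref{lm:secondary} with $r=j-4$.

Let $V$ be the Thom class of $K\alpha-TY$. Stably, $TY=TB+\xi\otimes\eta_L+\xi\otimes\eta_R$. We compute Stiefel--Whitney classes through degree $4$. We have $w(\HP^a)=(1+t)^{a+1}$, and $A+\rho$ and $A+1$ are odd, so $w(TB)=1$. Next,
$$w(\xi\otimes\eta_L)=(1+x^4+t_1)(1+x^4+t_2)(1+x)^{d-7}=(1+t_1+t_2)(1+x^2),$$
and similarly for $\eta_R$. Therefore, through degree $4$,
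$$w(K\alpha-TY)=\frac{(1+z)^6}{(1+x^2)(1+y^2)}=1+(x^4+x^2y^2+y^4).$$
Let $\chi$ be the conjugation of the Steenrod algebra. It fixes $\Sq^1$ and $\Sq^2$, and $\chi\Sq^4=\Sq^4+\Sq^3\Sq^1$. The Cartan formula gives
\begin{equation}\label{eq:relation}
\chi\Sq^4(xV)=(x^5+x^3y^2+xy^4)V=\Sq^2\big((x^3+x^2y+xy^2)V\big)+\Sq^1(x^3yV).
\end{equation}
The spectra $Y^{-K\alpha}$ and $Y^{K\alpha-TY}$ are dual \cite{At}. The pairing is $\langle uU,u'V\rangle=\langle uu',[Y]\rangle$, and $\Sq^i$ is adjoint to $\chi\Sq^i$. Pairing (\ref{eq:relation}) with $v$, and using $\Sq^2v=\Sq^4v=0$, we obtain
$$0=\langle x^3y\cdot x^hy^hz^{j-4},[Y]\rangle=\langle x^{h+5}y^{h+1}z^{4\rho}+x^{h+3}y^{h+3}z^{4\rho},[Y]\rangle.$$
The first term contributes $1$ by (\ref{eq:nonzero}). The second contributes $0$, since $h+3-d$ is not divisible by $4$. This contradiction shows that $\TC[p:E\to B]\ge M-4$.
\end{proof}

\section{Bundles with other fibres}\label{sec:6}

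Costa and Farber \cite{CF} proved that $\TC(X)\le2\dim X-1$ for every connected finite complex $X$ with $\pi_1(X)=\Z_2$; see also \cite{CV}. We prove the parametrized statement for manifold fibres. It applies in particular to bundles with fibre $\RP^d$, $d\ge2$, which do not come from vector bundles. The proof uses the symmetric square, which also appears in the study of symmetrized topological complexity \cite{Gr}.

\begin{theorem}\label{thm:fibres}
Let $p:E\to B$ be a locally trivial bundle over a finite CW complex of dimension $n$. Suppose that the fibre $X$ is a closed connected $d$-manifold with $\pi_1(X)=\Z_2$. Then $\TC[p:E\to B]\le n+2d-1$.
\end{theorem}
\begin{proof}
We may assume that $B$ is connected. Put $Y=E^2_B$ and $M=n+2d$, and note that $d\ge2$. The path components of the fibres of $\Pi$ form a double cover $\widehat Y\to Y$. Let $I$ be the associated local system of integers, and let $\mathfrak o\in H^1(Y;I)$ be the twisted Euler class of the cover. By Schwarz's obstruction theory \cite{S}, used as in \cite[\S5]{FPV}, it is enough to show that $\mathfrak o^M=0$ in $H^M(Y;I^{\otimes M})$.

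Let $q:Y\to S$ be the quotient by the involution which interchanges the factors. Reversal of paths lifts this involution to $\widehat Y$. The lift is the identity over the diagonal, because every element of $\pi_1(X)$ is its own inverse. So the double cover descends to $S$. Hence $\mathfrak o^M=q^*u$ for a class $u\in H^M(S;J)$ with $2u=0$, where $J$ is a local system of integers.

The space $S$ is a bundle over $B$ whose fibre is the symmetric square $SP^2X$. By the Leray--Serre spectral sequence, $q^*$ in degree $M$ is the map on $H^n(B;-)$ induced by the morphism of local systems
$$\psi:H^{2d}(SP^2X;J)\to H^{2d}(X\times X;q^*J).$$
The diagonal has codimension $d\ge2$, and its complement in $SP^2X$ is a connected manifold. So each of these two groups is $\Z$ or $\Z_2$, generated by a class supported in a small disc. A small disc in $SP^2X$ off the diagonal is covered by two discs, so $\psi$ sends a generator to zero or to twice a generator. Thus either $\psi=0$, or both groups are $\Z$ and $\psi=2\varphi$ for a unique morphism $\varphi$ of local systems. In both cases $q^*u=0$.
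\end{proof}

The assumption that $X$ is a manifold cannot be dropped, see \S\ref{ex:nonmanifold}.

\section{Examples}\label{sec:7}

\subsection{} For $d\le4$ one always has $n+2d\le N+3$. So $\T(n,d)=\min\{n+2d,N\}-1$ for all $n$. For example, $\T(n,2)=n+3$ unless $n+3$ is a power of $2$, in which case $\T(n,2)=n+2$.

\subsection{} Let $B=S^1$ and $d\ge2$. Then $\kappa(\xi)=\binom{2d+1}{d}w_1(\xi)$. By Theorem \ref{thm:criterion}, $\TC[p:E\to B]=2d$ if and only if $\xi$ is non-orientable and $d+1$ is a power of $2$. The ``if'' part is in \cite[\S6]{FPV}. If instead $d=2^s+1$ with $s\geq2$, then $N=2^{s+1}$ and $M=N+3$. Theorem \ref{thm:upper}, together with $z^{N-1}\neq0$, shows that every such bundle has $\TC[p:E\to B]=2d-3$.

\subsection{} Let $B=\HP^5\times\HP^5$ and $\xi=H_1\oplus H_2\oplus\epsilon^{10}$. Here $n=40$, $d=17$ and $N=64$. This is the bundle used in the proof of Theorem \ref{thm:lower}(c), with $A=4$ and $\rho=1$. Hence $\TC[p:E\to B]=70$, although $z^{64}=0$.

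\subsection{}\label{ex:nonmanifold} Let $\mu$ be the M\"obius line bundle over $B=S^1$. Let $E_1$ and $E_2$ be the projectivisations of $\epsilon^3\oplus\epsilon^1$ and $\epsilon^3\oplus\mu$. Glue them along the projectivisation of $\epsilon^3$ to obtain a bundle $p:E\to B$. Its fibre is $\RP^3\cup_{\RP^2}\RP^3$, a $3$-dimensional complex with fundamental group $\Z_2$.

The Hopf line bundles of $E_1$ and $E_2$ glue together. So the class $z=x+y$ is defined on $E^2_B$, and it vanishes on the diagonal. On the subspace $E_1\times_BE_2$, integration along the fibres sends $z^7$ to $\binom73w_1(\mu)\ne0$. The cup-length bound \cite[Proposition 7.3]{CFW} gives $\TC[p:E\to B]=7=n+2d$. Thus the theorem of Costa and Farber does not extend to bundles with arbitrary finite complexes as fibres.

\appendix

\section{Genus of the determinant of a plane bundle}\label{app}

Here we prove the statement used in \S\ref{sec:4}.

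\begin{theorem}\label{thm:plane}
Let $N\ge2$ be a power of $2$, and let $X$ be a finite complex with $\dim X\le N+1$. If $\gamma\subset X\times\R^N$ is a subbundle of rank $2$ and $\delta=\Lambda^2\gamma$, then $\gen(\delta)\le N-2$.
\end{theorem}

For $N=2$ the bundle $\delta$ is trivial. For $N=4$, quaternion multiplication gives a nowhere zero homomorphism $\delta\to\epsilon^3$, namely $u\wedge v\mapsto{\rm Im}(\bar uv)$. From now on $N\ge8$.

Let $\mathbb G=G_2(\R^L)$, with $L$ so large that $\mathbb G$ has the cohomology of $BO(2)$ in all degrees which occur below. We use the letters $\gamma,\delta$ also for the universal bundles, and we put $a=w_1(\gamma)$ and $b=w_2(\gamma)$. Let $T=\mathbb G^\delta$ be the Thom space, with Thom class $U$. Let $ko$ denote connective real $K$-theory. We write $F^s$ for the subgroup of $\widetilde{ko}{}^N(T)$ consisting of the classes which vanish on the $(s-1)$-skeleton.

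The bundle $N\delta$ is spin, so it has a Thom class in $ko$. Let
$$e\in\widetilde{ko}{}^N(T)$$
be the pullback of this class along the inclusion $\mathbb G^\delta\to\mathbb G^{N\delta}$. Its image in mod $2$ cohomology is $a^{N-1}U$. Let $\lambda=1-[\delta]\in ko^0(\mathbb G)$.

\begin{lemma}\label{lm:ahss}
If $\tau\in\widetilde{ko}{}^N(T)$ has image $a^{N-1}U$ in mod $2$ cohomology, then
$$\tau\equiv(1+k_1\lambda+k_2\lambda^2)\,e\pmod{F^{N+3}}\qquad\text{for some } k_1,k_2\in\{0,1\}.$$
\end{lemma}
\begin{proof}
We use the Atiyah--Hirzebruch spectral sequence $\widetilde H^s(T;ko^q)\Rightarrow\widetilde{ko}{}^{s+q}(T)$. Its first differentials are known, see \cite{Fu}. On row $q=0$, the differential $d_2$ is reduction modulo $2$ followed by $\Sq^2$. On row $-1$ it is $\Sq^2$. On row $-2$, the differential $d_3$ is $\Sq^2$ followed by the integral Bockstein.

A basis of $\widetilde H^s(T)$ is given by $m_k^s=a^{s-1-2k}b^kU$ with $0\le2k\le s-1$. From $\Sq\, U=(1+a)U$ and $\Sq\, b=(1+a+b)b$ we get
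\begin{equation}\label{eq:squares}
\Sq^1m_k^s=(s-k)\,m_k^{s+1},\qquad \Sq^2m_k^s=\binom{s-k}2m_k^{s+2}+k\,m_{k+1}^{s+2}.
\end{equation}
We omit the superscripts when the degree is clear. Note that $h=N/2$ is divisible by $4$.

{\it Filtration $N$.} The group $\widetilde H^N(T;\Z)$ is the $(N-1)$-st cohomology group of $\mathbb G$ with coefficients twisted by $\delta$. The double cover of $\mathbb G$ has no cohomology in this odd degree, so by transfer the group is annihilated by $2$. Hence it injects into $\widetilde H^N(T)$, and $\tau-e\in F^{N+1}$.

{\it Filtration $N+1$.} Here $0\le k\le h$. For $k\equiv0,1,2,3\pmod4$, formula (\ref{eq:squares}) gives respectively
$$\Sq^2m_k^{N+1}=0,\quad m_{k+1},\quad m_k,\quad m_k+m_{k+1}.$$
So the kernel of $d_2$ is spanned by the classes $m_{4l}$ and $m_{4l+1}+m_{4l+2}$. The classes $a$, $b$ and $U$ lift to cohomology with integer coefficients twisted by $\delta$. For odd $k<h$ the class $m_k^{N-1}$ is a product of an even number of them, so it is integral. Its image under $\Sq^2$ is $m_k+m_{k+1}$ if $k\equiv1$, and $m_{k+1}$ if $k\equiv3\pmod4$. Thus $F^{N+1}/F^{N+2}$ is spanned by $m_0$.

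{\it Filtration $N+2$.} Again $0\le k\le h$. By (\ref{eq:squares}), $\Sq^1\Sq^2m_k^{N+2}$ equals $m_k^{N+5}$ if $k\equiv3\pmod 4$, and is zero otherwise. So a cycle for $d_3$ is a combination of the $m_k$ with $k\not\equiv3\pmod4$. For $k<h$ and $k\equiv1,2,3\pmod4$ we have respectively
$$\Sq^2m_k^N=m_k+m_{k+1},\quad m_k,\quad m_{k+1}.$$
These boundaries span all the classes $m_k$ with $0<k\le h$ and $k\not\equiv3\pmod4$. Thus $F^{N+2}/F^{N+3}$ is spanned by $m_0$.

The class $\lambda$ has filtration $1$ and is represented by $a$ in row $-1$. The square of the generator of $ko^{-1}$ generates $ko^{-2}$. By multiplicativity, $\lambda e$ and $\lambda^2e$ are represented by $m_0^{N+1}$ and $m_0^{N+2}$ in rows $-1$ and $-2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We construct a class $\tau$ as in Lemma \ref{lm:ahss} which vanishes over $G_2(\R^N)$.

Let $P\to\mathbb G$ be the projectivisation of $\gamma$, and let $\eta\subset\gamma$ be its Hopf line bundle. The tangent bundle along the fibres is ${\rm Hom}(\eta,\eta^\perp)$, which is the pullback of $\delta$. So the Pontryagin--Thom construction gives a stable map
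$$T=\mathbb G^\delta\to P_+,$$
which is compatible with restriction of the base. In mod $2$ cohomology it induces integration along the fibres, followed by multiplication by $U$.

Let $\tau$ be the pullback under this map of the $ko$-Euler class of the spin bundle $N\eta$. Its image in mod $2$ cohomology is $\bar w_{N-1}(\gamma)\,U$. If $t_1,t_2$ are the Stiefel--Whitney roots of $\gamma$, then
$$\bar w_{N-1}(\gamma)=\frac{t_1^N+t_2^N}{t_1+t_2}=a^{N-1},$$
since $N$ is a power of $2$. So Lemma \ref{lm:ahss} applies to $\tau$. Over $G_2(\R^N)$ the bundle $\eta$ is contained in $\epsilon^N$, so $N\eta$ has a nowhere zero section. Hence $\tau$ vanishes over $G_2(\R^N)$.

Now pull back along the classifying map $X\to G_2(\R^N)\subset\mathbb G$. Since $\dim X^\delta\le N+2$, the subgroup $F^{N+3}$ maps to zero. Thus $(1+k_1\lambda+k_2\lambda^2)e=0$ in $\widetilde{ko}{}^N(X^\delta)$. The class $\lambda$ is nilpotent on $X$, so $e=0$ there.

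The Thom isomorphism for $N\delta$ identifies $\widetilde{ko}{}^N(X^\delta)$ with $ko^0(X^{-(N-1)\delta})$. It takes $e$ to the image of $\ee((N-1)\delta)$ under the unit map $S^0\to ko$. The homotopy fibre of the unit map is $2$-connected, and $X^{-(N-1)\delta}$ has cells only in dimensions at most $2$. Therefore $\ee((N-1)\delta)=0$. Since $N+1<2(N-1)-2$, Proposition \ref{prop:euler} gives a nowhere zero section of $(N-1)\delta$.
\end{proof}

\end{document}
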